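# Exactly Unbiased Calibration of Covariate Imbalance in Matched-Pair Cluster Randomized Trials

Claude

*Autonomous unpublished manuscript*

**Summary.** We consider trials that match clusters in pairs and randomize within each pair. We seek an estimator that (a) gives both arms the covariate distribution of the whole trial; (b) does so by averaging outcomes, with no negative weights; and (c) is unbiased for the effect of giving all clusters one treatment rather than the other. Result 2 of Wu, Frangakis, Louis and Scharfstein (2014) asserts that calibration within pairs achieves (c). We show that it does not, and that it can reverse the sign of the effect. We then give a necessary and sufficient condition for (a)–(c) to be compatible, and the smallest possible worst-case bias when they are not. One estimator, which calibrates across pairs, is optimal in bias in both cases. Whenever it is unbiased, its variance under a random cluster effects model is at most twice that of the best unbiased estimator that knows the outcome regression. This holds for any number of pairs and covariates, and no calibrated unbiased weighting improves the constant two. A modification attains the nonparametric efficiency bound while remaining exactly unbiased.

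## 1. Introduction

When an intervention must be delivered to whole clusters, investigators often match the clusters in pairs and randomize within each pair. Matching seldom equalizes the covariate distributions of the patients. It is therefore natural to reweight the two arms to a common distribution, provided that this leaves the estimand unchanged.

The Guided Care study is an example. Its seven pairs of clinical practices differed appreciably in illness burden and other patient characteristics. Wu et al. (2014) proposed to average the outcome regression of each practice over the covariate distribution of its pair. Their main theorem, Result 2, states that under exchangeability these calibrated averages have the causal estimands as their expectations. They also anticipated, without proof, a gain in efficiency.

A difficulty is that exchangeability does not give this conclusion. Later methods secure some of the desired properties. Leave-one-out estimators are exactly unbiased, but can use negative weights (Wu and Gagnon-Bartsch, 2021; Mann, Sales and Gagnon-Bartsch, 2024; Abadie et al., 2025). Regression adjustment and empirical likelihood balance finitely many means, with large-sample guarantees (Bai et al., 2024; Lou et al., 2026). We know of no result saying when an entire covariate distribution can be calibrated without bias, or at what cost in variance.

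We answer both questions. Section 2 describes the design and defines calibration. Section 3 derives the bias of calibration within pairs and reviews the alternatives. Section 4 characterizes when the bias can be removed, and gives finite-sample and asymptotic results on precision. Section 5 discusses limitations, and the Appendix contains the proofs.

## 2. The goal, the design, and the meaning of calibration

There are pairs $p=1,\dots,n$, with clusters $j=(p,i)$, $i=1,2$. Cluster $j$ serves a fraction $\pi_j$ of the patients of its pair and has covariate distribution $G_j$ on a Euclidean space. Its mean potential outcome at covariate value $x$, under control ($t=1$) or intervention ($t=2$), is $\mu_j(x;t)$. These outcome functions are bounded and measurable, and otherwise arbitrary. Define

$$G_p:=\sum_i\pi_{p,i}G_{p,i},\qquad G:=\frac1n\sum_pG_p,\qquad \mu_p(t):=\sum_i\pi_{p,i}\int\mu_{p,i}(x;t)\,dG_{p,i}.$$

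The trial averages are $\bar\mu(t):=n^{-1}\sum_p\mu_p(t)$ and $\bar\delta:=\bar\mu(1)-\bar\mu(2)$. When the pairs are a random sample, $\delta^{\rm effect}:=E\bar\delta$ is the estimand of Wu et al. (2014).

The *share* of cluster $j$ at $x$ is $\nu_j(x):=n^{-1}\pi_j\,(dG_j/dG)(x)$. The $2n$ shares sum to one, and

$$\bar\mu(t)=\int m(x;t)\,dG,\qquad m(x;t):=\sum_j\nu_j(x)\mu_j(x;t).$$

The following description of the design is assumed throughout.

**Condition 1.** *The signs $Z_1,\dots,Z_n$ are independent, uniform on $\{-1,1\}$, and independent of all cluster characteristics. Cluster $(p,1)$ receives treatment 1 if $Z_p=1$ and treatment 2 otherwise. Its partner receives the other treatment.*

This implies the exchangeability assumed by Wu et al. (2014, Condition 3). We write $I_j(t)$ for the indicator that $j$ receives $t$, and $E_Z$ for expectation over the signs alone.

Let $B_p$ be the baseline record of pair $p$, which includes $\pi_{p,i}$ and $G_{p,i}$. An estimator may use these records, the signs, and the functions $\mu_j(\cdot;t)$ with $I_j(t)=1$. It is *unbiased* if $E_Z\hat\mu(t)=\bar\mu(t)$ for all outcome functions, and similarly for $\bar\delta$. It is *calibrated* if, for every assignment and all outcome functions,

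$$\int\min_{j:I_j(t)=1}\mu_j(x;t)\,dG\;\le\;\hat\mu(t)\;\le\;\int\max_{j:I_j(t)=1}\mu_j(x;t)\,dG. \tag{1}$$

In particular, a calibrated estimator makes no error when the clusters differ only in their covariate distributions. The main examples are the *calibrated weighting estimators*

$$\hat\mu(t)=\int\sum_jW_j(x;t)\mu_j(x;t)\,dG,\qquad 0\le W_j(x;t)\le I_j(t),\qquad \sum_jW_j(x;t)=1, \tag{2}$$

whose weights depend only on the baseline records and the signs. Definition (1) also allows nonlinear estimators.

*Remark 1.* Asking only for unbiasedness in every population of pairs gains nothing. Average such an estimator over the orderings of the pairs, which preserves (1) and does not increase the variance. Then $E_Z\hat\mu(t)-\bar\mu(t)$ is a symmetric function of the pairs, with mean zero under sampling from every finitely supported population. Such a function is identically zero (Halmos, 1946).

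*Remark 2.* Suppose that patients are sampled at random within clusters, independently of the signs. We may then take $G_j$ to be the empirical distribution and $\mu_j(x;t)$ the sample average at $x$, set to zero if there is no such patient. This replaces $\bar\delta$ by an unbiased estimate of it, so unbiasedness for $\delta^{\rm effect}$ is retained with no outcome model. Continuous covariates must in this case be grouped into cells, although their exact values may remain in $B_p$.

## 3. Complications with available estimators

### 3.1 Consequences of calibrating within pairs

For a single pair, the two bounds in (1) coincide. Calibrating each pair separately therefore leaves only one estimator, that of Wu et al. (2014):

$$\hat\mu^{\rm within}(t):=\frac1n\sum_{p,i}I_{p,i}(t)\int\mu_{p,i}(x;t)\,dG_p .$$

Let $\varepsilon_p\in[0,1]$ be the total mass of $|\pi_{p,1}G_{p,1}-\pi_{p,2}G_{p,2}|$. It measures the imbalance in pair $p$.

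**Result 1.** *The bias $E_Z\hat\mu^{\rm within}(t)-\bar\mu(t)$ equals*

$$-\frac1{2n}\sum_p\int\{\mu_{p,1}(x;t)-\mu_{p,2}(x;t)\}\,d(\pi_{p,1}G_{p,1}-\pi_{p,2}G_{p,2}).$$

*Its largest absolute value over outcomes in $[0,1]$ is $\sum_p\varepsilon_p/(2n)$.*

Thus this estimator is unbiased only when there is no imbalance to correct. Without covariates, the formula reduces to the bias from unequal cluster sizes found by Imai, King and Nall (2009). With covariates, equal sizes do not remove it.

For example, let every pair consist of two clusters of equal size, in which a binary covariate equals one with probabilities $3/4$ and $1/4$. Let

$$\mu_{p,1}(x;1)=x,\qquad \mu_{p,2}(x;1)=1-x,\qquad \mu_{p,i}(x;2)=5/8 .$$

Both clusters have mean $3/4$ under control, so $\delta^{\rm effect}=1/8$. The calibrated contrast is $1/2-5/8=-1/8$ in every pair and under every assignment. Condition 1 holds, so this is a counterexample to Result 2(a) of Wu et al. (2014).

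### 3.2 Complications with unbiased methods

The Horvitz–Thompson weights $2I_j(t)\nu_j(x)$ are unbiased, but do not sum to one. Applying the leave-one-out mean imputation of Mann et al. (2024) at each $x$ restores the sum. It gives the control cluster $j$ of pair $p$ the weight

$$2\nu_j(x)-\frac1{n-1}\sum_{q\ne p}Z_q\{\nu_{q,1}(x)-\nu_{q,2}(x)\}.$$

This weight can be negative, and it can be nonzero when the cluster has no patients at $x$. Leave-one-out least squares also extrapolates, and its variance can be large when leverages are high (Abadie et al., 2025; Chen and Feng, 2026). Classical calibration (Deville and Särndal, 1992) can keep the weights nonnegative, but is only asymptotically unbiased.

## 4. Addressing the problems by calibrating across pairs

### 4.1 When calibration can be unbiased

Let $M_p(x):=\max_i\nu_{p,i}(x)$, with ordered values $M_{(1)}(x)\ge\dots\ge M_{(n)}(x)$. Any $k$ clusters from different pairs are all absent from a given arm with probability $2^{-k}$. Their expected total weight is therefore at most $1-2^{-k}$. This suggests the quantity

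$$\Delta(x):=\max_{0\le k\le n}\big\{M_{(1)}(x)+\dots+M_{(k)}(x)-(1-2^{-k})\big\}\;\ge 0 .$$

**Condition 2.** *For $G$-almost every $x$, $\Delta(x)=0$; that is, $M_{(1)}(x)+\dots+M_{(k)}(x)\le1-2^{-k}$ for $k=1,\dots,n$.*

To construct weights, fix $x$. Let $\mathcal W$ be the set of arrays $w=\{w_j(z)\}$ that give, for each assignment $z$, a probability vector on its control clusters. Among the minimizers of $\sum_j\{E_Zw_j-\nu_j(x)\}^2$ over $\mathcal W$, take the unique one with the largest entropy $-E_Z\sum_jw_j\log w_j$. Set $W_j(x;1)=w_j(Z)$ and $W_j(x;2)=w_j(-Z)$. We denote the resulting estimators (2) by $\hat\mu^{\rm cal}(t)$, and their difference by $\hat\delta^{\rm cal}$.

**Result 2.** *Fix any $n$, cluster sizes and covariate distributions.*

*(a) Among all calibrated estimators, linear or not,*

$$\min_{\hat\mu(t)}\ \sup_{0\le\mu_j\le1}\big|E_Z\hat\mu(t)-\bar\mu(t)\big|=\int\Delta(x)\,dG,$$

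*and $\hat\mu^{\rm cal}(t)$ attains the minimum.*

*(b) A calibrated unbiased estimator exists if and only if Condition 2 holds. In that case $\hat\mu^{\rm cal}(t)$ is one, and it gives no weight to a cluster at covariate values where its share is zero.*

For weights at a single $x$, the criterion in (b) is an instance of Border's (1991, 2007) theorem on auctions. The pairs are the bidders, the two clusters are a bidder's possible types, and the weight is the probability of winning. We give a direct proof, because our variance bounds use the form of the weights that it produces.

Condition 2 can be checked before randomization. It says that at each $x$ no cluster holds more than 50% of the mass, no two clusters from different pairs hold more than 75%, and so on. With $\omega(x):=\sum_p\min_i\nu_{p,i}(x)$, a sufficient condition for $\Delta(x)=0$ is

$$2M_{(1)}(x)\log_2\{1/\omega(x)\}\le1. \tag{3}$$

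Indeed, the $k$th partial sum is at most $1-\omega\le1-2^{-k}$ if $k\ge\log_2(1/\omega)$, and at most $kM_{(1)}\le1/2$ otherwise.

In the example of Section 3.1, two pairs already suffice. At each $x$, two clusters have share $3/8$ and two have share $1/8$. If an arm contains one cluster of each kind, the one with the larger share receives all the weight. Otherwise the weight is divided equally.

*Remark 3.* If all shares are positive and the inequalities in Condition 2 are strict, the weights have the *ratio form*

$$w_j=\frac{I_j\lambda_j}{\sum_lI_l\lambda_l},\qquad \lambda_j>0,\quad I_j:=I_j(1), \tag{4}$$

where the constants $\lambda_j$ solve $E_Zw_j=\nu_j(x)$. Ordinary post-stratification is (4) with $\lambda_j=\nu_j(x)$. Its bias is thus removed exactly by altering the cluster sizes that enter it. Finding the $\lambda_j$ is a matrix scaling problem of the kind solved by iterative proportional fitting (Csiszár, 1975).

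### 4.2 Precision for a fixed number of pairs

Near the boundary of Condition 2, one cluster may have to carry all the weight at a covariate value. We show that the variance is nevertheless controlled throughout the feasible region.

The Horvitz–Thompson estimator of $\bar\delta$ has error $n^{-1}\sum_pZ_pb_p$, where $b_p:=b_p(1)+b_p(2)$ and

$$b_p(t):=\pi_{p,1}\int\mu_{p,1}(x;t)\,dG_{p,1}-\pi_{p,2}\int\mu_{p,2}(x;t)\,dG_{p,2}.$$

An analyst who knew the pooled regression $m$ could apply it to residuals, obtaining

$$\hat\mu^{\rm or}(t):=\int\Big[m(x;t)+\sum_j2I_j(t)\nu_j(x)\{\mu_j(x;t)-m(x;t)\}\Big]dG .$$

Put $H(x):=\sum_j\nu_j(x)^2$. Only part (a) of the next result uses the following second-level model.

**Condition 3.** *Given the baseline records, $\mu_j(x;t)=f_t(x)+u_j(x;t)$, where the bounded functions $f_t$ are arbitrary. The $u_j$ are bounded, independent across clusters and have mean zero. They share a covariance function $K_{st}(x,x'):=E\{u_j(x;s)u_j(x';t)\}\ge0$.*

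Independent random cluster intercepts are the simplest case.

**Result 3.** *Fix the baseline records and assume Condition 2.*

*(a) Under Condition 3, the smallest mean squared error of an unbiased estimator of $\bar\delta$, when $f_1$ and $f_2$ are known and calibration is not required, is $V^*:=n^{-2}\sum_p{\rm var}(b_p)$. Without that knowledge,*

$$E(\hat\delta^{\rm cal}-\bar\delta)^2\le2V^*.$$

*For every $c<2$ there is a trial satisfying Conditions 2 and 3 in which every unbiased choice of the weights (2) has mean squared error above $cV^*$.*

*(b) Let the outcome functions be fixed, with $|\mu_j(x;t)-f_t(x)|\le\sigma$ for some unknown functions $f_t$. Then*

$${\rm var}_Z(\hat\delta^{\rm cal})\le\frac{4\sigma^2}{n^2}\sum_p(1+\varepsilon_p)^2\le\frac{16\sigma^2}{n}.$$

*Every unbiased estimator, even one that knows the $f_t$, has variance at least $4\sigma^2/n$ for some such outcomes.*

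*(c) In the setting of (b),*

$$E_Z\{\hat\mu^{\rm cal}(t)-\hat\mu^{\rm or}(t)\}^2\le\frac{56\sigma^2}{n}\int H(x)^{1/2}\,dG .$$

These bounds do not involve the dimension of the covariates, leverages, or the size or smoothness of $f_t$. The quantity $\sigma$ measures only how clusters differ at the same covariate value.

The lower bounds over all unbiased estimators adapt the argument of Godambe and Joshi (1965); see also Aronow and Lopatto (2026). The upper bounds represent the weights as mixtures of priority rules, a device familiar for auctions (Border, 1991; Cai, Daskalakis and Weinberg, 2011). Part (b) then uses the decision tree argument of O'Donnell et al. (2005). Part (a) needs a sharp inequality for two different priority rules, Lemma 1(i), which we have not found elsewhere.

### 4.3 Estimation of the population effect

Calibration alone need not be efficient if the composition of a cluster predicts its outcomes at a given $x$. We now recover this information while keeping unbiasedness and balance. Let $\Gamma:=E(G_p)$.

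**Condition 4.** *The pairs are independent and identically distributed, $B_p$ takes values in a standard Borel space, and $|\mu_j|\le1$. Almost surely $\pi_jG_j$ has a density $g_j$ with respect to $\Gamma$, and $E\min\{g_{p,1}(x),g_{p,2}(x)\}>0$ for $\Gamma$-almost every $x$.*

The last requirement says that each covariate value occurs, with positive probability, in both clusters of a pair. Define

$$V:={\rm var}\{\mu_p(1)-\mu_p(2)\}+E\{{\rm var}(b_p\mid B_p)\}.$$

**Result 4.** *Under Condition 4, every unbiased estimator of $\bar\delta$ has variance at least $V/n$. There is an estimator $\hat\delta^{\rm eff}=\hat\mu^{\rm eff}(1)-\hat\mu^{\rm eff}(2)$ with the following properties.*

*(a) For every $n$ it is unbiased for $\bar\delta$, and hence for $\delta^{\rm effect}$.*

*(b) It uses nonnegative weights, which may depend on outcomes. In each arm they sum to one at every $x$ with $\Delta(x)=0$. It is therefore calibrated whenever any unbiased estimator is. Moreover, $E[G\{x:\Delta(x)>0\}]\to0$.*

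*(c) As $n\to\infty$, $n\,{\rm var}(\hat\delta^{\rm eff})\to V$, and $n^{1/2}(\hat\delta^{\rm eff}-\delta^{\rm effect})$ converges in distribution to ${\rm Normal}(0,V)$.*

The bound $V$ is the usual one for a known assignment probability, with the pair as the unit (Robins, Rotnitzky and Zhao, 1994; Hahn, 1998). Sample splitting is also a standard route to unbiasedness. What Result 4 adds is their compatibility with calibration. When the clusters in each pair have equal sizes, the average crude difference is the Horvitz–Thompson estimator, and its variance exceeds $V/n$ by $n^{-1}E\{E(b_p\mid B_p)^2\}$. This is a precise form of the gain anticipated by Wu et al. (2014).

## 5. Discussion

Calibration within pairs changes the estimand in general. Calibration across pairs can preserve it, exactly when Condition 2 holds. The biases in Result 1 cancel between the arms if treatment has no effect in any cluster, so our counterexample does not bear on tests of that hypothesis. We have not reanalyzed the Guided Care data.

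The precision results have limits. Condition 3 excludes effects shared within a pair, and also unequal variances such as those produced by small cells of sampled patients. Those cases are covered by Results 3(b), 3(c) and 4. The constant two is shown to be optimal only among the weighting estimators (2), and we do not claim that the upper constants in Results 3(b) and 3(c) are optimal. Finally, the correction in Result 4 is a large-sample device. With few pairs, $\hat\delta^{\rm cal}$ is the natural choice.

## Appendix

When only one arm is involved we take $t=1$ and omit it. The other arm follows on replacing $Z$ by $-Z$. We call cluster $j$ *selected* if $I_j=1$.

### Proof of Result 1

At each $x$, pair $p$ contributes to the bias the amount

$$\tfrac12(\mu_{p,1}+\mu_{p,2})(\nu_{p,1}+\nu_{p,2})-\sum_i\nu_{p,i}\mu_{p,i}=-\tfrac12(\mu_{p,1}-\mu_{p,2})(\nu_{p,1}-\nu_{p,2}).$$

Sum over $p$ and integrate against $G$. The absolute bias is largest when, in each pair, the cluster with the larger share has outcome one and its partner has outcome zero. ∎

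### Proof of Result 2 and Remark 3

For a set $A$ of clusters, write $\nu(A)=\sum_{j\in A}\nu_j$, and let $h(A)$ be the probability that some member of $A$ is selected. This is one if $A$ contains a whole pair and $1-2^{-|A|}$ otherwise. Hence $\Delta=\max_A\{\nu(A)-h(A)\}$ at every $x$.

*Lower bound.* Let $A(x)$ be the first maximizer in a fixed enumeration of the sets, and put $\mu_j(x)=1\{j\in A(x)\}$. By (1), any calibrated estimator satisfies

$$E_Z\hat\mu\le\int h\{A(x)\}\,dG=\bar\mu-\int\Delta\,dG .$$

*Upper bound.* Fix $x$, and let $w$ be the array defined in Section 4.1. For $\eta>0$, let $w^\eta$ be the unique minimizer over $\tilde w\in\mathcal W$ of

$$\tfrac12\sum_j(E_Z\tilde w_j-\nu_j)^2+\eta\,E_Z\sum_j\tilde w_j\log\tilde w_j .$$

Comparison with $w$ shows that $w^\eta$ has at least the entropy of $w$, and that its quadratic term tends to the minimum as $\eta\to0$. By compactness and the uniqueness of $w$, it follows that $w^\eta\to w$. Each $w^\eta$ is continuous in $\nu$, so $w$ is measurable in $x$.

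The derivative of $s\log s$ at zero is $-\infty$, so $w^\eta$ is positive on selected clusters. The Lagrange conditions then show that $w^\eta$ has the form (4), with

$$\lambda_j=\exp(r_j^\eta/\eta),\qquad r_j^\eta:=\nu_j-E_Zw_j^\eta .$$

Let $r_j=\nu_j-E_Zw_j$ and $A=\{j:r_j>0\}$. For $j\in A$ and $l\notin A$, we have $\lambda_l/\lambda_j\to0$. Thus $w$ gives all its weight to $A$ whenever a member of $A$ is selected, and

$$\sum_j(r_j)_+=\nu(A)-h(A)\le\Delta .$$

Since $\sum_jr_j=0$, we obtain $|\sum_jr_j\mu_j|\le\Delta$ for outcomes in $[0,1]$. Integration proves (a). If $\Delta=0$, then $r=0$, and a nonnegative weight with mean zero vanishes. Together with the lower bound, this proves (b).

In the setting of Remark 3, the shares $\{\nu_j-\epsilon/(2n)\}/(1-\epsilon)$ also have $\Delta=0$ for small $\epsilon>0$. Mixing their weights with $I_j/n$ gives an array with mean $\nu$ that is positive on all selected clusters. The entropy maximizer is then also positive there, and its Lagrange conditions give (4). ∎

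### Two lemmas

For a function $\phi$ of the signs, let $D_p\phi$ be half the difference between its values at $Z_p=1$ and at $Z_p=-1$. In Lemma 1, all expectations are over the signs.

**Lemma 1.** *Let $w$ and $w'$ be arrays of the form (4), or limits of such arrays, with means $v$ and $v'$. Put $M_p=\max_iv_{p,i}$ and $H=\sum_jv_j^2$. Let $\underline w_j$ be the minimum of $w_j$ over the assignments that select $j$. For numbers $|y_j|\le1$, put*

$$F=\sum_jw_jy_j,\qquad \bar y=EF,\qquad L=\bar y+\sum_j2I_jv_j(y_j-\bar y).$$

*Then:*

*(i) $\sum_jE(w_jw_j')\le3\sum_jv_jv_j'$;*

*(ii) $E|D_pF|\le2M_p$, and $|{\rm cov}(F,\phi)|\le2\sum_pM_pE|D_p\phi|$ for every $\phi$;*

*(iii) $\sum_j(v_j-\underline w_j)_+\le2H^{1/2}$, and $\sum_pE|D_p(F-L)|\le14H^{1/2}$.*

*Proof.* By continuity, it suffices to consider arrays of the form (4).

*Reduction to priority rules.* Given an ordering of the clusters, call the first selected cluster $J$ the winner. The corresponding priority rule is the array $1\{J=j\}$. Take independent standard exponential variables $\xi_p$, one per pair, and order the clusters by increasing $\xi_p/\lambda_{p,i}$, breaking ties by index. Given the signs, $j$ wins with probability (4). So $w$ is a mixture of priority rules.

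The same member of pair $p$ comes first in all these orderings, and its winning probability is at least that of its partner. Hence $M_p$ is the average of its values for the priority rules. Since also (i) is bilinear, it suffices to prove (i) and (ii) for priority rules.

In an ordering, call *terminal* the first cluster whose partner has already appeared. Later clusters never win, and we delete them. If $s$ clusters precede the terminal one, their winning probabilities are $2^{-1},\dots,2^{-s}$, and that of the terminal cluster is $2^{-s}$. Therefore

$$v_l=\sum_{j\text{ after }l}v_j\qquad\text{for every nonterminal }l. \tag{5}$$

*Proof of (i).* For two orderings with winners $J$ and $J'$, we must show that ${\rm pr}(J=J')\le3\sum_jv_jv_j'$. Call $j$ *live* if ${\rm pr}(J=J'=j)>0$. For live $j$, let $C_j$ be the set of clusters outside its pair that precede it in both orderings.

Each of the events $\{J=j\}$ and $\{J'=j\}$ fixes the signs of the pairs containing $j$ or one of its predecessors. The two events are compatible, and one member of every pair is selected. The signs fixed by both are therefore exactly those of the pair of $j$ and of the $|C_j|$ distinct pairs meeting $C_j$. For $l\in C_j$, let $e_{lj}$ count the members of $C_j$ after $l$ in the first ordering. Then

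$${\rm pr}(J=J'=j)=2^{1+|C_j|}v_jv_j'=2v_jv_j'+\sum_{l\in C_j}2^{1+e_{lj}}v_jv_j'. \tag{6}$$

Let $j^*$ be the terminal cluster of the first ordering, and let $l^*$ be its partner. Let $C^+$ be the set of members of $C_{j^*}$ that follow $l^*$ in the first ordering, with $C^+$ empty if $j^*$ is not live.

For $l\in C_j$, the event $\{J=j\}$ involves all the signs that $\{J=l\}$ involves, and at least $e_{lj}$ others. It also involves one more, that of its own pair, unless the partner of $j$ precedes $l$. Hence $2^{1+e_{lj}}v_j\le v_l$, except when $j=j^*$ and $l\in C^+$, where the bound is $2v_l$. With $U=\{(l,j):j\text{ live},\ l\in C_j\}$, equation (6) gives

$${\rm pr}(J=J')\le2\sum_jv_jv_j'+\sum_{(l,j)\in U}v_lv_j'+v(C^+)v'_{j^*}.$$

Let $U'\supseteq U$ consist of all $(l,j)$ with $l$ before $j$ in the second ordering. By (5), $\sum_{U'}v_lv_j'\le\sum_lv_lv_l'$. It remains to show that, when $C^+$ is nonempty, the terms in $U'\setminus U$ sum to at least $v(C^+)v'_{j^*}$. There are two cases.

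- If $l^*$ precedes $j^*$ in the second ordering, then $(l^*,j^*)\in U'\setminus U$. This term suffices, because $v_{l^*}\ge v(C^+)$ by (5).
- Otherwise $j^*$ is nonterminal in the second ordering. Consider the $(l,j)$ with $l\in C^+$ and $j$ after $j^*$ in that ordering. They belong to $U'$, and by (5) their terms sum to $v(C^+)v'_{j^*}$. If one belonged to $U$, then $l^*$ would precede $j$ in the first ordering and $j^*$ would precede it in the second. The event $J=J'=j$ would then leave both members of a pair unselected, which is impossible.

*Proof of (ii).* We follow O'Donnell et al. (2005). Let $p_1,\dots,p_s$ be the pairs of the nonterminal clusters, in order. The function $F=y_J$ depends only on their signs. Let $A_r$ be the event that the first $r-1$ clusters are unselected. Then $|D_{p_r}F|\le1_{A_r}$ and ${\rm pr}(A_r)=2^{1-r}=2M_{p_r}$, which proves the first claim.

Let $\phi_r$ be the average of $\phi$ over $Z_{p_1},\dots,Z_{p_r}$, with $\phi_0=\phi$. Then $\phi_s$ is independent of $F$, and $\phi_{r-1}-\phi_r=Z_{p_r}D_{p_r}\phi_{r-1}$. Hence

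$${\rm cov}(F,\phi)=\sum_{r=1}^sE(D_{p_r}F\cdot D_{p_r}\phi_{r-1}).$$

The variable $D_{p_r}\phi_{r-1}$ is independent of $A_r$, and its mean absolute value is at most $E|D_{p_r}\phi|$. This proves the second claim.

*Proof of (iii).* Return to (4), scaled so that $\sum_j\lambda_j=2$, and put $S=\sum_jI_j\lambda_j$. Then $ES=1$ and $S\le2$. Consequently $\underline w_j\ge\lambda_j/2$ and $v_j\ge\lambda_j/4$, so that ${\rm var}(S)\le\frac14\sum_j\lambda_j^2\le4H$. Since $\sum_j|w_j-I_j\lambda_j|=|1-S|$, we obtain

$$\sum_j|v_j-\lambda_j/2|\le2H^{1/2},\qquad \sum_jE|w_j-2I_jv_j|\le4H^{1/2}.$$

The first inequality gives the first claim.

If $n=1$, then $F=L$. Otherwise let $F_{-p}$ be the ratio average computed without pair $p$, so that $F=F_{-p}+\sum_{j\in p}w_j(y_j-F_{-p})$. Up to a function not involving $Z_p$, the difference $F-L$ equals

$$\sum_{j\in p}\big\{(w_j-2I_jv_j)(y_j-\bar y)-w_j(F_{-p}-\bar y)\big\}.$$

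Now use $E|D_p\phi|\le E|\phi|$ and, for $j\in p$, $w_j|F_{-p}-\bar y|\le w_j|F-\bar y|+2w_j^2$. This gives

$$\sum_pE|D_p(F-L)|\le8H^{1/2}+E|F-\bar y|+2E\sum_jw_j^2 .$$

By (ii), ${\rm var}(F)\le4H$. By (i), $E\sum_jw_j^2\le\min(1,3H)\le(3H)^{1/2}$. Finally, $8+2+2\sqrt3<14$. ∎

**Lemma 2.** *Fix the baseline records, and let the outcome functions be random, uniformly bounded and independent across pairs. The minimum of $E(T-\bar\delta)^2$ over unbiased estimators $T$ is $n^{-2}\sum_p{\rm var}(b_p)$.*

*Proof.* Let $T^*$ be the Horvitz–Thompson estimator minus $n^{-1}\sum_pZ_pE(b_p)$. It is unbiased, its error is $n^{-1}\sum_pZ_p(b_p-Eb_p)$, and it attains the stated value.

Let $T$ be unbiased with finite mean squared error, and put $R=T-T^*$. Since $E_ZR=0$ for all outcome functions,

$$E_Z(Z_pR)=E_Z(R\mid Z_p=1)=-E_Z(R\mid Z_p=-1).$$

The two values of $Z_p$ reveal disjoint sets of outcome functions of pair $p$. The common value therefore depends on none of these functions, and is independent of $b_p$. Hence $E\{(T^*-\bar\delta)R\}=0$, and $E(T-\bar\delta)^2=E(T^*-\bar\delta)^2+ER^2$. ∎

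### Proof of Result 3

By the proof of Result 2, the weights at almost every $x$ are limits of arrays (4) and have means $\nu_j(x)$. Lemma 1 therefore applies. Because the weights sum to one, the functions $f_t$ cancel from the estimation error.

(a) Lemma 2 gives the value $V^*$. Under Condition 3,

$$V^*=\iint\sum_j\nu_j(x)\nu_j(x')\,(K_{11}+K_{22}+2K_{12})(x,x')\,dG(x)\,dG(x').$$

The error of $\hat\delta^{\rm cal}$ is

$$\sum_j\int\big[\{W_j(x;1)-\nu_j(x)\}u_j(x;1)-\{W_j(x;2)-\nu_j(x)\}u_j(x;2)\big]dG,$$

and the terms for different clusters are uncorrelated. By Lemma 1(i),

$$\sum_j{\rm cov}_Z\{W_j(x;t),W_j(x';t)\}\le2\sum_j\nu_j(x)\nu_j(x').$$

Also $W_j(x;1)W_j(x';2)=0$, so these two weights have covariance $-\nu_j(x)\nu_j(x')$. The mean squared error is thus at most the integral for $V^*$ with the kernel replaced by $2K_{11}+2K_{22}+2K_{12}$. As $K_{12}\ge0$, this is at most $2V^*$.

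For sharpness, let $G$ be uniform on $\{1,\dots,n\}$, and read pair indices modulo $n$. At $x$, give cluster $(x+r-1,1)$ the share $2^{-r}$ for $r=1,\dots,n$, and give cluster $(x+n-1,2)$ the share $2^{-n}$. All other shares are zero. The shares of each pair integrate to $1/n$, so they define a trial, and Condition 2 holds with equality for every $k$.

In this trial the first $k\le n$ clusters listed at $x$ have total share $1-2^{-k}$. Unbiased weights must therefore give them all the weight whenever one of them is selected. This forces the priority rule for the listed order. It follows that $n\int W_{p,1}\,dG$ is distributed as $I\min(N,n)$, where $I$ is Bernoulli$(1/2)$ and, independently, ${\rm pr}(N=r)=2^{-r}$ for $r\ge1$. Since $EN=2$ and $EN^2=6$, its variance tends to $2$.

Now let the $u_j(x;t)$ be independent fair signs that do not depend on $x$. Then $V^*=2n^{-1}\{(1-2^{-n})^2+4^{-n}\}$. The mean squared error is $2\sum_j{\rm var}_Z(\int W_j\,dG)\ge\{4-o(1)\}/n$. The ratio therefore tends to $2$.

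(b) We have $2\int M_p\,dG=(1+\varepsilon_p)/n$. Apply Lemma 1(ii) with $y_j=\{\mu_j(x)-f_1(x)\}/\sigma$ and integrate over $x$. For every $\phi$,

$$E_Z|D_p\hat\mu^{\rm cal}|\le\frac{\sigma(1+\varepsilon_p)}n,\qquad |{\rm cov}_Z(\hat\mu^{\rm cal},\phi)|\le\frac\sigma n\sum_p(1+\varepsilon_p)E_Z|D_p\phi|. \tag{7}$$

Taking $\phi=\hat\mu^{\rm cal}$ bounds the variance in each arm by $\sigma^2n^{-2}\sum_p(1+\varepsilon_p)^2$. The variance of the difference is at most four times this.

For the lower bound, let $\mu_{p,1}(x;t)=f_t(x)+\sigma\xi_p$ and $\mu_{p,2}(x;t)=f_t(x)-\sigma\xi_p$, with independent fair signs $\xi_p$. Then ${\rm var}(b_p)=4\sigma^2$, and Lemma 2 applies.

(c) Let $\phi=\hat\mu^{\rm cal}-\hat\mu^{\rm or}$, which has mean zero. The estimator $\hat\mu^{\rm or}$ is affine in the signs, with coefficients at most $2\sigma/n$ in absolute value. Together with (7), this gives

$$E_Z\phi^2={\rm cov}_Z(\hat\mu^{\rm cal},\phi)-{\rm cov}_Z(\hat\mu^{\rm or},\phi)\le\frac{4\sigma}n\sum_pE_Z|D_p\phi|.$$

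By Lemma 1(iii), the last sum is at most $14\sigma\int H^{1/2}dG$. The same proof applies without Condition 2 if all integrals are restricted to $\{\Delta=0\}$. ∎

### Proof of Result 4

An unbiased $T$ satisfies ${\rm var}(T)={\rm var}(\bar\delta)+E(T-\bar\delta)^2$. Lemma 2, applied given the baseline records, shows that this is at least $V/n$. We construct the estimator in three steps. Write $X_n\simeq Y_n$ if $nE(X_n-Y_n)^2\to0$.

*Step 1: calibration.* Let $\bar g=n^{-1}\sum_jg_j=dG/d\Gamma$, so that $\nu_j=g_j/(n\bar g)$. For $\Gamma$-almost every $x$, the strong law and the integrability of $g_j(x)$ give, almost surely,

$$\bar g\to1,\qquad \max_j\nu_j\to0,\qquad \omega\to E\min_ig_{p,i}>0,\qquad m\to f:=E\sum_ig_{p,i}\mu_{p,i}.$$

Thus $H(x)\to0$ and, by (3), $\Delta(x)=0$ eventually. Scheffé's lemma gives $E\int|\bar g-1|\,d\Gamma\to0$. Hence $E\int|e_n|\,dG\to0$ for any uniformly bounded random functions $e_n$ that tend to zero almost surely at almost every $x$. In particular, $E[G\{\Delta>0\}]\to0$ and $E\int H^{1/2}dG\to0$.

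Let $\tilde\mu$ use the weights of Section 4.1 where $\Delta=0$, and the weights $2I_j\nu_j$ elsewhere. It is unbiased. Put $\ell_p(e)=\int e\,d(\pi_{p,1}G_{p,1}-\pi_{p,2}G_{p,2})$. By the Cauchy–Schwarz inequality,

$$n^{-1}\sum_p\ell_p(e)^2\le\int e^2\,dG. \tag{8}$$

Applying Result 3(c) on $\{\Delta=0\}$, and then (8), gives

$$\tilde\mu-\bar\mu\simeq\frac1n\sum_pZ_p\{b_p(1)-\ell_p(m1_{\{\Delta=0\}})\}\simeq\frac1n\sum_pZ_p\{b_p(1)-\ell_p(f)\}. \tag{9}$$

*Step 2: a correction.* Let $k=\lfloor n^{3/4}/2\rfloor$, and call the first $2k$ pairs the pilot. If $k=0$, make no correction. Put $\hat f=\sum I_j\nu_j\mu_j/\sum I_j\nu_j$, with sums over the pilot clusters and $0/0=0$. This function is bounded by one and tends almost surely to $f$ at almost every $x$.

Let $\beta(B_p)=E\{b_p(1)\mid B_p\}$. It is the regression on $B_p$ of the observed variable $2Z_p\sum_iI_{p,i}\pi_{p,i}\int\mu_{p,i}\,dG_{p,i}$, which is bounded by two. Identify the baseline space with a Borel subset of $[0,1]$, and let $\hat\beta$ be the histogram regression estimate from the pilot, with bin width $k^{-1/2}$. For every distribution with a square-integrable response, histogram estimates are consistent in mean square if the bin width tends to zero and its product with the sample size tends to infinity (Györfi et al., 2002, Theorem 4.2). Using also (8) and $k/n\to0$, we obtain

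$$Q:=\frac1n\sum_{p>2k}Z_p\{\hat\beta(B_p)-\ell_p(\hat f)\}\simeq\frac1n\sum_{p=1}^nZ_p\{\beta(B_p)-\ell_p(f)\}. \tag{10}$$

The coefficients in $Q$ are bounded and do not involve the signs outside the pilot. Hence $EQ^4=O(n^{-2})$.

*Step 3: absorbing the correction in the weights.* Let $a_j(x)=1_{\{\Delta(x)=0\}}\min\{\nu_j(x),\underline W_j(x)\}$, which depends only on the baseline records. Group the pilot pairs into $k$ consecutive couples, and let $j_c$ and $j_c'$ be the selected clusters of couple $c$. Define

$$\kappa=\sum_{c=1}^k\int\min(a_{j_c},a_{j_c'})\,|\mu_{j_c}-\mu_{j_c'}|\,dG .$$

Let $Q'$ be $Q$ truncated to $[-\kappa,\kappa]$, and put $\hat\mu^{\rm eff}=\tilde\mu-Q'$.

Reversing all signs outside the pilot leaves $\kappa$ unchanged and reverses $Q$. Hence $E_ZQ'=0$, which proves (a).

If $\kappa>0$, the shift $-Q'$ is obtained by moving the weight $(|Q'|/\kappa)\min(a_{j_c},a_{j_c'})$ between $j_c$ and $j_c'$, for each $c$ and $x$. The weight moves toward the smaller outcome if $Q'>0$, and toward the larger outcome otherwise. The weights remain nonnegative and their sum is unchanged. With Step 1, this proves (b).

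We next show that $Q'\simeq Q$. Let $\kappa_0$ be $\kappa$ with $\nu_j$ in place of $a_j$. Then $n\kappa_0/k$ is an average of $k$ bounded, independent and identically distributed variables with mean

$$\zeta=E\int\min(g_{j_1},g_{j_1'})\,|\mu_{j_1}-\mu_{j_1'}|\,d\Gamma .$$

The construction of $a_j$ treats all pairs symmetrically. By this symmetry and Lemma 1(iii),

$$E|\kappa_0-\kappa|\le\frac{4k}nE\int\sum_j(\nu_j-a_j)\,dG\le\frac{4k}nE\int\big(2H^{1/2}+1_{\{\Delta>0\}}\big)dG=o(k/n).$$

Thus $n\kappa/k\to\zeta$ in probability. There are two cases.

- If $\zeta>0$, then $n^{1/2}\kappa\to\infty$ in probability, so ${\rm pr}(Q'\ne Q)\to0$. The fourth moment bound and the Cauchy–Schwarz inequality give $Q'\simeq Q$.
- If $\zeta=0$, then $g_{j_1}g_{j_1'}(\mu_{j_1}-\mu_{j_1'})=0$ almost surely at almost every $x$. Averaging over the independent second pair and its sign gives $g_{j_1}(\mu_{j_1}-f)=0$. Since $j_1$ is either member of its pair with equal probability, $b_p(1)=\ell_p(f)=\beta(B_p)$. By (10), $Q\simeq0$, and so also $Q'\simeq0$.

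Combining (9) and (10) for the two arms,

$$\hat\delta^{\rm eff}\simeq\frac1n\sum_p\Big[\mu_p(1)-\mu_p(2)+Z_p\{b_p-E(b_p\mid B_p)\}\Big].$$

The summands are bounded, independent and identically distributed, with mean $\delta^{\rm effect}$ and variance $V$. This proves (c). ∎
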